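\documentclass[a4paper,onecolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\qea}{q_{\mathrm{EA}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Proof of a superglass phase for repulsive bosons on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hard-core bosons with uniform hopping $t$ and uniform repulsion $V$ are studied at half filling on random graphs of fixed connectivity $z$. We prove that Bose-Einstein condensation and spin-glass order coexist for $5/4<V/(t\sqrt z)\le 3/2$ when $z$ is large enough, both in the ground state and at low temperature. The glass order follows from an infrared bound that does not use reflection positivity.
\end{abstract}
\maketitle

\paragraph*{Introduction.}

Can a Bose fluid freeze into an amorphous pattern and remain condensed? If the pattern is imposed by a strong random potential, the outcome is the insulating Bose glass~\cite{Fisher}. A pattern generated by the interactions may behave differently: simulations of Helium~\cite{BPS} and a solvable continuum model~\cite{BCZ} have pointed to a ``superglass'' in which both orders are present.

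Carleo, Tarzia and Zamponi~\cite{CTZ} proposed that geometrical frustration suffices to make the superglass an equilibrium phase. For repulsive hard-core bosons on random graphs of connectivity $z=3$ they found coexistence at $2.7\lesssim V/t\lesssim3.5$. Their evidence came from Quantum Monte Carlo and from a cavity solution that is approximate inside the glass. Superglasses were also found with random interactions, numerically~\cite{Tam} and in a fully connected replica theory~\cite{YM}. Coexistence is not automatic, however: in a related lattice glass a first-order transition separates the two orders~\cite{FSZ}. The closest rigorous results concern the Sherrington-Kirkpatrick (SK) model in a transverse field, which has glass order at weak field~\cite{LMRW} and none at strong field~\cite{MW}. That model has Gaussian all-to-all couplings and no condensate, and the lower bound of Ref.~\cite{LMRW} on the order parameter vanishes with the temperature.

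In this Letter we prove that the model of Ref.~\cite{CTZ} has a superglass phase at every sufficiently large connectivity. The connectivity stays fixed in the thermodynamic limit, the window of couplings is explicit, and the bounds hold uniformly down to $T=0$.

\paragraph*{Model.}

We place $L/2$ hard-core bosons on a graph drawn uniformly among the simple $z$-regular graphs with $L$ sites, $L$ even. The Hamiltonian is
\begin{equation}
\mathcal H=-t\sum_{\langle i,j\rangle}\big(b_i^\dagger b_j+b_j^\dagger b_i\big)+V\sum_{\langle i,j\rangle}n_in_j ,\qquad t,V>0 .
\end{equation}
Brackets denote the canonical Gibbs state at temperature $T$, which at $T=0$ is the ground state of the finite system. A bar denotes the average over graphs. We set
\[
v=\frac{V}{t\sqrt z},\qquad K=\frac2v,\qquad \eps=\frac1{\sqrt z}.
\]
In the proofs energies are measured in units of $V\sqrt z/4$, so that $\beta=V\sqrt z/(4T)$. In terms of Pauli matrices, with $Z_i=2n_i-1$, the Hamiltonian at half filling is, up to a constant,
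\begin{equation}\label{H}
H=\sum_{\langle i,j\rangle}H_{ij},\qquad H_{ij}=\eps Z_iZ_j-K\eps^2D_{ij},\qquad D_{ij}=X_iX_j+Y_iY_j .
\end{equation}
Let $A$ be the adjacency matrix, $P=A/z$ and $J=-\eps A$. A configuration $\sigma\in\{\pm1\}^L$ has repulsion energy $-\frac12\sigma\cdot J\sigma$. We call it balanced if $\sum_i\sigma_i=0$.

\paragraph*{Methods.}

For fixed $z\ge3$ there are sets $\mathcal G_L$ of graphs, of probability tending to one as $L\to\infty$, with the following two properties.

{\it i)} All eigenvalues of $A$ except that of the constant vector lie in $[-2\sqrt z,2\sqrt z]$. This follows from Friedman's bound $2\sqrt{z-1}+o(1)$~\cite{Friedman}. Thus $\|J\|\le2$ and $\|P\|\le2\eps$ on vectors of zero mean.

{\it ii)} For each $R$, only $o(L)$ sites have a cycle in their ball of radius $R$~\cite{Bollobas}.

Unless we average over graphs, the graph is taken in $\mathcal G_L$. For real $s$ we write $O(s)=e^{\ii sH}Oe^{-\ii sH}$. We use the Lieb-Robinson bound~\cite{LR} in this form: at fixed $z$, $K$ and $s$, discarding bonds of $H$ that lie outside the ball of radius $R$ around $i$ changes $Z_i(u)$, $|u|\le s$, by an amount whose norm tends to zero as $R\to\infty$, uniformly in the graph.

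The glass order is obtained in two stages. We first bound the density response at nonzero frequency and, as in the theory of quantum magnets~\cite{DLS}, use sum rules to show that some weight must be left at very low frequency. We then switch two edges of the graph to turn this weight into long-range order. Condensation is proved separately, by a variational argument.

Below, $o(1)$ refers to $L\to\infty$ with everything else fixed. In the proof of glass order we assume $K\le8/5$ and $\beta\ge1$. The constants in $O(\cdot)$ may then depend on the auxiliary parameters $k,\delta,\tau_0$, but not on $z,L,K,\beta$.

\paragraph*{Results.}

The density is $\rho=1/2$ and the condensate density is
\begin{equation}
\rho_c=\frac1{L^2}\sum_{i,j}\av{b_i^\dagger b_j}.
\end{equation}
Particle-hole symmetry makes $\delta n_i=n_i-\rho$ vanish on average. We break the symmetry by conditioning on one site $j$ being occupied, which gives $\av{\delta n_i}_j=\frac12\av{Z_iZ_j}$. The Edwards-Anderson parameter is then
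\begin{equation}
\qea=\frac1{L^2}\sum_{i,j}\av{\delta n_i}_j^2=\frac1{4L^2}\sum_{i,j}\av{Z_iZ_j}^2 .
\end{equation}

\medskip\noindent{\bf Theorem.} {\it
(a) For every $\eta>0$ there is $z_0(\eta)$ such that, for all $z\ge z_0(\eta)$, $v\ge5/4$ and $T\ge0$,
\begin{equation}\label{thmA}
\liminf_{L\to\infty}\overline{\qea}\ \ge\ \frac14\Big(1-\frac5{4v}\Big)^2-\frac{2T}{V\sqrt z}-\eta .
\end{equation}
(b) There is $z_1$ such that, for all $z\ge z_1$, $0<v\le3/2$ and $0\le T\le5\cdot10^{-6}\,zt$,
\begin{equation}\label{thmB}
\liminf_{L\to\infty}\overline{\rho_c}/\rho\ \ge\ 10^{-5}.
\end{equation}
Hence for each $v_1\in(5/4,3/2)$ there is $c>0$ such that, for every sufficiently large $z$, both order parameters are bounded away from zero throughout the region $v_1\le v\le3/2$, $0\le T\le c\,zt$.}
\medskip

At $T>0$ a positive $\qea$ also makes the spin-glass susceptibility of Ref.~\cite{CTZ} diverge in proportion to $L$, as we check below. We have not optimized the constants in (b).

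One consequence of {\it i)} is used repeatedly. The matrix $g_{ij}=\av{D_{ij}}$ is positive semidefinite, with trace $2L$ and $L^{-2}\sum_{ij}g_{ij}=4\rho_c$. Therefore, in any half-filled state,
\begin{equation}\label{mix}
\big|L^{-1}\Tr P^rg-4\rho_c\big|\le2(2\eps)^r,\qquad r=1,2 .
\end{equation}
We put $\kappa=KL^{-1}\Tr Pg$, so that the kinetic energy is $-\kappa L/2$.

\paragraph*{Infrared bound.}

Let $|m\rangle$ be the half-filled eigenstates, with energies $E_m$ and Gibbs weights $p_m$. Let $e_\alpha$ be real orthonormal eigenvectors of $J$, with eigenvalues $\lambda_\alpha$, and $\tilde Z_\alpha=\sum_ie_\alpha(i)Z_i$. The uniform mode vanishes at half filling, so
\begin{equation}
\Lambda=\frac1L\sum_\alpha\sum_{E_n>E_m}(p_m-p_n)(E_n-E_m)\,|\langle n|\tilde Z_\alpha|m\rangle|^2\,\delta_{(\lambda_\alpha,\,E_n-E_m)}
\end{equation}
is a positive measure on the pairs $(\lambda,\omega)\in[-2,2]\times[0,\infty)$. Define the response operators
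\[
C_{ij}(s,u)=\ii[Z_i(s),Z_j(u)],\qquad C_i=C_{ii},\qquad C=\frac1L\sum_iC_i ,
\]
which are self-adjoint and of norm at most 2. For every polynomial $f$,
\begin{equation}\label{spec}
\frac1L\sum_{i,j}f(J)_{ij}\av{C_{ij}(s,0)}=\int f(\lambda)\frac{2\sin\omega s}{\omega}\,d\Lambda .
\end{equation}

Let $A_k$ count the non-backtracking walks of length $k$. Since $A_2=A^2-z$ and $A_{k+1}=AA_k-(z-1)A_{k-1}$ for $k\ge2$, we have $(-\eps)^kA_k=f_k(J)$, where the polynomial $f_k(\lambda)$ equals $U_k(\lambda/2)+O(\eps^2)$ on $[-2,2]$. The Chebyshev polynomials $U_k(\lambda/2)$ are orthonormal for the semicircle law $d\varrho=\sqrt{4-\lambda^2}\,d\lambda/2\pi$.

\medskip\noindent{\bf Lemma 1.} {\it For $\delta>0$ let $\chi_\delta=\int_0^\infty e^{-\delta s}C(s,0)\,ds$. Then for every $k\ge0$}
\begin{equation}\label{moments}
\int U_k(\lambda/2)\,\frac{2\,d\Lambda}{\omega^2+\delta^2}=\av{\chi_\delta^{\,k+1}}+O(\eps)+o(1).
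\end{equation}

\noindent{\it Proof.} For $k=0$ this is the Laplace transform of Eq.~(\ref{spec}). For $k\ge1$ we proceed in three steps.

{\it One path.} Consider a path $i_0,\dots,i_k$ in a finite tree. Write $H=H^0+W$, where $W$ consists of the $k$ bonds of the path, so that $\|W\|=O(\eps)$. The operator $H^0$ is a sum over $k+1$ disjoint subtrees, one for each $i_l$. Denote evolution under $H^0$ by a superscript. Dyson's expansion reads
\[
Z_{i_k}(s)=\sum_{n=0}^k\ii^n\!\!\int_{0<u_1<\dots<u_n<s}\!\!\big[W^0(u_1),\dots[W^0(u_n),Z^0_{i_k}(s)]\dots\big]\,du+\mathcal R ,
\]
with $\|\mathcal R\|\le(2s\|W\|)^{k+1}/(k+1)!$. A term of the sum commutes with $Z_{i_0}$ unless it reaches the subtree of $i_0$. This requires $n=k$, with the bond $(i_{l-1},i_l)$ acting at time $u_l$.

In that single term we keep only $\eps ZZ$ on each bond, at a relative cost $O(\eps)$. Different subtrees commute, so the innermost commutator is
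\[
\ii\eps\big[Z^0_{i_{k-1}}(u_k)Z^0_{i_k}(u_k),Z^0_{i_k}(s)\big]=-\eps Z^0_{i_{k-1}}(u_k)\,C^0_{i_k}(s,u_k),
\]
and the others follow in the same way. Finally $\|Z_i(u)-Z_i^0(u)\|\le2u\|W\|$ allows us to drop the superscripts. In operator norm,
\begin{equation}\label{path}
C_{i_ki_0}(s,0)=(-\eps)^k\!\!\int_{0<u_1<\dots<u_k<s}\!\!C_{i_k}(s,u_k)\,C_{i_{k-1}}(u_k,u_{k-1})\cdots C_{i_0}(u_1,0)\,du+O\big(\eps^{k+1}(1+s)^{k+1}\big).
\end{equation}
By {\it ii)} and the Lieb-Robinson bound, Eq.~(\ref{path}) holds on our graphs, with an extra error $o(1)$, for all but $o(L)$ non-backtracking walks.

{\it Sum over paths.} Multiply Eq.~(\ref{path}) by $(-\eps)^k/L$ and sum over these walks. Each product of $C$'s gets the weight $1/(Lz^k)$. We may include the backtracking walks, which are a fraction $O(\eps^2)$ of all walks. The sum is then $\langle e|\hat C_kP\hat C_{k-1}\cdots P\hat C_0|e\rangle$, where $e$ is the normalized constant vector and $\hat C_l$ is the diagonal matrix whose entries are the operators $C_i(u_{l+1},u_l)$, with $u_0=0$ and $u_{k+1}=s$. By {\it i)}, each $P$ can be replaced by $|e\rangle\langle e|$ at a cost $O(\eps)$ in norm. Hence
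\begin{equation}\label{sum}
\frac1L\sum_{i,j}f_k(J)_{ij}\av{C_{ij}(s,0)}=\int_{0<u_1<\dots<u_k<s}\!\!\av{C(s,u_k)\cdots C(u_1,0)}\,du+O\big(\eps(1+s)^{k+1}\big)+o(1).
\end{equation}

{\it Stationarity.} The operators $C(s,u)$ are site averages of almost local operators. By the Lieb-Robinson bound any two of them have a commutator of norm $o(1)$. They are also asymptotically constant in time, for the same reason that excludes equilibrium time crystals~\cite{WO}. To see this, put $O=C(w,0)$ and $\nu=\sum_{m,n}p_m|\langle n|O|m\rangle|^2\delta_{|E_n-E_m|}$. The mass of $\nu$ is at most 4. Its second moment is at most $\|[H,O]\|^2\le(16K)^2$, because $\|[H,Z_i]\|\le4K$. Moreover
\[
2\int\tanh(\beta\omega/2)\sin(\omega u)\,d\nu=\ii\av{[O(u),O]}=o(1).
\]
Integrating against $e^{-u}du$ gives $\int\omega(1+\omega^2)^{-1}\tanh(\beta\omega/2)\,d\nu=o(1)$. Thus $\nu$ concentrates at $\omega=0$, and
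\[
\av{(O(u)-O)^2}=2\int(1-\cos\omega u)\,d\nu=o(1).
\]
Since $O(u)=C(w+u,u)$, each factor $C(u_{l+1},u_l)$ in Eq.~(\ref{sum}) can be replaced by $C(u_{l+1}-u_l,0)$: commute it to the right and apply the Schwarz inequality. The integral becomes a convolution, whose Laplace transform is $\av{\chi_\delta^{\,k+1}}$. At fixed $z$ all errors are bounded by a polynomial in $s$, so dominated convergence and Eq.~(\ref{spec}) give Eq.~(\ref{moments}). The replacement of $f_k$ by $U_k$ costs $O(\eps^2)$, because the mass of $\Lambda$ is $2\kappa\le4K$ by the next lemma. $\square$

\medskip\noindent{\bf Lemma 2.} {\it The mass of $\Lambda$ is $2\kappa$, and}
\begin{equation}\label{rules}
\int U_k(\lambda/2)\,d\Lambda=O(\eps)+o(1)\quad(k\ge1),\qquad\int\omega\,d\Lambda\le4K\kappa+O(\eps).
\end{equation}

\noindent{\it Proof.} Differentiating Eq.~(\ref{spec}) at $s=0$ gives $2\int f\,d\Lambda=L^{-1}\sum_{ij}f(J)_{ij}M_{ij}$, with $M_{ij}=\av{[Z_j,[H,Z_i]]}$. The operator $D_{ij}$ anticommutes with $Z_i$ and $Z_j$, so
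\[
M_{ii}=4K\eps^2\sum_jA_{ij}g_{ij},\qquad M_{ij}=-4K\eps^2A_{ij}g_{ij}\quad(i\ne j).
\]
The choice $f=1$ gives the mass $2\kappa$, and $f=f_1$ gives $O(\eps)$. For $k\ge2$, property {\it ii)} shows that $A_k$ vanishes on the diagonal and on the edges, except in $o(L)$ rows. This proves the first relation.

For the second, $\int\omega\,d\Lambda\le L^{-1}\sum_i\av{\dot Z_i^2}$ with $\dot Z_i=\ii[H,Z_i]$. If $S_i^x,S_i^y,S_i^z$ are the sums of $X_j,Y_j,Z_j$ over the neighbours of $i$, then
\[
\dot Z_i^2=4K^2\eps^4(X_iS_i^x+Y_iS_i^y)^2=4K^2\eps^4\big[(S_i^x)^2+(S_i^y)^2-2Z_iS_i^z\big].
\]
The site average is $4K^2L^{-1}\Tr P^2g+O(\eps^2)$, which is $4K\kappa+O(\eps)$ by Eq.~(\ref{mix}). $\square$
\medskip

Now take a sequence of systems with $z\to\infty$, and with $L$ growing so fast that the $o(1)$ terms above disappear for all $k$ and all $\delta=1,\frac12,\frac13,\dots$. The temperatures are arbitrary, subject to $\beta\ge1$. By Lemma 2 the measures $\Lambda$ are tight. Along a subsequence, $K$, $\kappa$ and $\Lambda$ converge, and so do the spectral distributions $\mu_\delta$ of the bounded self-adjoint operators $\chi_\delta$ in the Gibbs state. We keep the same symbols for the limits. Lemma 2 gives
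\begin{equation}\label{limit}
d\Lambda=2\kappa\,d\varrho(\lambda)\,d\Lambda_\lambda(\omega),\qquad\int\omega\,d\Lambda\le4K\kappa ,
\end{equation}
where the $\Lambda_\lambda$ are probability measures.

Since $|U_k|\le k+1$, Lemma 1 shows that the moments of $\mu_\delta$ grow at most linearly. Hence $\mu_\delta$ is supported in $[-1,1]$. Let $f=\sum_kc_kU_k(\lambda/2)$ be a polynomial that is nonnegative on $[-2,2]$. For $|x|<1$, the generating function of the $U_k$ gives
\[
\sum_kc_kx^{k+1}=\int\frac{x\,f(\lambda)}{1-x\lambda+x^2}\,d\varrho\ \le\int\frac{f(\lambda)}{2-\lambda}\,d\varrho ,
\]
because $x+1/x\ge2$ for $x>0$, while the integrand is nonpositive for $x\le0$. The bound on the polynomial extends to $|x|=1$ by continuity. Integrating it against $\mu_\delta$ and using Lemma 1,
\[
\int f(\lambda)\frac{2\,d\Lambda}{\omega^2+\delta^2}\le\int\frac{f(\lambda)}{2-\lambda}\,d\varrho .
\]
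This extends to all continuous $f\ge0$. Letting $\delta\to0$ we obtain the infrared bound
\begin{equation}\label{IR}
4\kappa\int\frac{d\Lambda_\lambda(\omega)}{\omega^2}\le\frac1{2-\lambda}\qquad\text{for almost every }\lambda .
\end{equation}
The function $x/(1-x\lambda+x^2)$ is the susceptibility familiar from the mean-field theory of quantum glasses~\cite{MH}. Its derivation from commutators needs no assumption on the phase of the system.

\paragraph*{Frozen density fluctuations.}

For $0\le\tau\le\beta$ write $\av{O;O'}_\tau=\Tr(e^{-(\beta-\tau)H}Oe^{-\tau H}O')/\Tr e^{-\beta H}$, with traces at half filling. The imaginary-time autocorrelation is $Q(\tau)=L^{-1}\sum_i\av{Z_i;Z_i}_\tau$.

\medskip\noindent{\bf Lemma 3.} {\it Given $\eta,\tau_0>0$, for all sufficiently large $z$, all $K\le8/5$ and all $\beta\ge1$,}
\begin{equation}\label{frozen}
Q(\tau)\ge1-\frac{5K}8-\eta-o(1)\qquad\text{\it uniformly in }0\le\tau\le\min(\beta,\tau_0).
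\end{equation}

\noindent{\it Proof.} A pair of levels with $\omega=E_n-E_m>0$ contributes to $1-Q(\tau)$ with the factor
\[
p_m(1-e^{-\tau\omega})+p_n(1-e^{\tau\omega})\le(p_m-p_n)(1-e^{-\tau\omega}).
\]
Therefore
\begin{equation}\label{oneminusQ}
1-Q(\tau)\le\int\frac{1-e^{-\tau_0\omega}}{\omega}\,d\Lambda .
\end{equation}
The integrand is bounded and continuous. If the lemma failed, a sequence of counterexamples would produce a limit as above with $\int d\Lambda/\omega\ge5K/8+\eta$, and in particular $\kappa>0$.

Equation~(\ref{IR}) and the Schwarz inequality give
\[
\int\frac{d\Lambda_\lambda}\omega\le\frac1{2\sqrt{\kappa(2-\lambda)}},\qquad\text{and hence}\qquad\int\omega\,d\Lambda_\lambda\ge2\sqrt{\kappa(2-\lambda)} .
\]
We integrate both over $\lambda$, using
\[
\int\frac{d\varrho}{\sqrt{2-\lambda}}=\frac8{3\pi},\qquad\int\sqrt{2-\lambda}\,d\varrho=\frac{64}{15\pi}.
\]
The second inequality and Eq.~(\ref{limit}) yield $\sqrt\kappa\le15\pi K/64$. The first then yields
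\[
\int\frac{d\Lambda}{\omega}\le\frac8{3\pi}\sqrt\kappa\le\frac{5K}8 ,
\]
a contradiction. $\square$

\paragraph*{Spin-glass order.}

Lemma 3 concerns a single site and a bounded time. To reach long-range order we use the randomness of the graph. For Gaussian couplings, integration by parts relates the overlap to the energy~\cite{ALR,LMRW}. Here we use instead an inequality obtained by switching two edges, which survives at $T=0$.

\medskip\noindent{\bf Lemma 4.} {\it For $1\le\tau\le\min(\beta,\tau_0)$,}
\begin{equation}\label{switch}
4\,\overline{\qea}\ \ge\ \frac2{\tau^2}\int_0^\tau(\tau-s)\,\overline{Q(s)^2}\,ds-\frac2\tau-O(\eps)-o(1).
\end{equation}

\noindent{\it Proof.} Choose two oriented edges $(a,b)$ and $(c,d)$ independently and uniformly, and replace them by $(a,c)$ and $(b,d)$. With probability $1-o(1)$ the four sites are distinct and the new edges were absent. On such choices the operation is a measure-preserving involution. Hence the free energies $F$ and $F'$ of the old and the new graph have the same average over these choices and the graphs.

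The change of the Hamiltonian is
\[
W=\eps B-K\eps^2(D_{ac}+D_{bd}-D_{ab}-D_{cd}),\qquad B=Z_aZ_c+Z_bZ_d-Z_aZ_b-Z_cZ_d .
\]
Since $|F-F'|\le\|W\|=O(\eps)$, the excluded choices and the graphs outside $\mathcal G_L$ contribute $o(1)$ to all the averages below.

H\"older's inequality for traces, followed by Dyson's expansion, gives
\[
e^{\tau(F-F')}\ge\frac{\Tr e^{-\tau(H+W)}e^{-(\beta-\tau)H}}{\Tr e^{-\beta H}}=1-\tau\av W+\int_0^\tau(\tau-s)\av{W;W}_s\,ds+O(\eps^3).
\]
The error is uniform in $\beta$, because the term of order $n$ is at most $(\tau\|W\|)^n/n!$, again by H\"older's inequality. The case $T=0$ follows by letting $\beta\to\infty$ on the finite graph. Taking logarithms,
\begin{equation}\label{gain}
\tau(F-F')\ge-\tau\av W+\eps^2\int_0^\tau(\tau-s)\big[\av{B;B}_s-\av B^2\big]ds-O(\eps^3).
\end{equation}

Let $\mathbb E$ denote the average over the two edges at fixed graph. At half filling $\mathbb E\av{Z_aZ_c}=\mathbb E\av{Z_bZ_d}=0$, and $|\mathbb E\av{Z_aZ_b}|\le2\eps$ by {\it i)}. By Eq.~(\ref{mix}), the hopping part of $\mathbb E\av W$ is $O(\eps^3)$. Thus $\mathbb E\av W\le4\eps^2+O(\eps^3)$.

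Next let $\sigma,\sigma'$ be balanced configurations with overlap $q=\sigma\cdot\sigma'/L$. We claim that
\begin{equation}\label{BB}
\mathbb E\,B(\sigma)B(\sigma')=4q^2+O(\eps).
\end{equation}
Indeed, {\it i)} implies $\mathbb E\,x_ay_b=(L^{-1}\sum_ix_i)(L^{-1}\sum_iy_i)+O(\eps)$ for any two vectors $x,y$ with entries $\pm1$. Each of the four diagonal products in $B(\sigma)B(\sigma')$ therefore gives $q^2+O(\eps)$. The products of $ac$ with $bd$, and of $ab$ with $cd$, give $O(\eps^2)$. The remaining products contain a single spin from one of the two edges, and average to zero.

The off-diagonal elements of $H$ are nonpositive. Hence $\langle\sigma|e^{-(\beta-s)H}|\sigma'\rangle\langle\sigma'|e^{-sH}|\sigma\rangle/\Tr e^{-\beta H}$ is a probability on pairs $(\sigma,\sigma')$, under which $q$ has mean $Q(s)$. Equation~(\ref{BB}) and Jensen's inequality give
\[
\mathbb E\av{B;B}_s\ge4Q(s)^2-O(\eps).
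\]
If instead $\sigma$ and $\sigma'$ are independent Gibbs samples, $q^2$ has mean $4\qea$, so $\mathbb E\av B^2=16\qea+O(\eps)$. Averaging Eq.~(\ref{gain}) over edges and graphs, we find
\[
0\ge-4\tau\eps^2+4\eps^2\int_0^\tau(\tau-s)\big[\,\overline{Q(s)^2}-4\overline{\qea}\,\big]ds-O(\eps^3)-o(1),
\]
which is Eq.~(\ref{switch}). $\square$
\medskip

Part (a) of the Theorem now follows. It is trivial for $\beta<1$ or $\eta\ge1$, since its right side is then negative. Otherwise take $\tau_0=2/\eta$ and $\tau=\min(\beta,\tau_0)$. For large $z$, Lemmas 3 and 4 give
\[
4\,\overline{\qea}\ge\Big(1-\frac{5K}8\Big)^2-\frac2\beta-4\eta-o(1),
\]
which is Eq.~(\ref{thmA}) in the original units.

The estimate behind Eq.~(\ref{oneminusQ}) also shows that the positive semidefinite matrix $\av{Z_iZ_j}-\av{Z_i;Z_j}_\tau$ is bounded above by $\tau M/2$, and $\|M\|\le16K$. Its Hilbert-Schmidt norm is therefore $O(\tau\sqrt L)$. At fixed $T>0$ the susceptibility of Ref.~\cite{CTZ} consequently obeys
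\[
\chi_{\rm SG}=\frac1L\int_0^\beta d\tau\sum_{i,j}\overline{\av{\delta n_i;\delta n_j}_\tau^2}=\frac{\beta L}4\,\overline{\qea}+o(L).
\]

\paragraph*{Condensation.}

We now show that hopping destabilizes the classical ground state. The sites that matter are those with a weak local field $h_i=\sigma_i(J\sigma)_i$, as in the mean-field analysis of Ref.~\cite{YM}. That there are enough of them follows from a first-moment count, of the kind used for metastable states~\cite{BM,DGZ}.

Given a balanced $\sigma$, call {\it soft} the quarter of the occupied sites with the smallest $h_i$, and likewise the quarter of the empty sites with the smallest $h_i$. Ties are broken arbitrarily, and rounding affects only a bounded number of sites. Set $w_i=25$ on soft sites and $w_i=4$ elsewhere.

\medskip\noindent{\bf Lemma 5.} {\it For large $z$, with probability $1-o(1)$, every balanced $\sigma$ satisfies $\sum_iw_ih_i\le9.9\,L$.}
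\medskip

\noindent{\it Proof.} By {\it i)} it suffices to consider configurations whose mean field $\mu=L^{-1}\sum_ih_i$ lies in $[-2,2]$. We generate the graph by pairing $Lz$ half-edges uniformly at random. The result is simple with probability bounded away from zero, and is then uniformly distributed~\cite{Bollobas}. It is thus enough to prove an exponentially small bound for the pairing.

Fix $\sigma$ and let $r_i$ be the number of edges from $i$ to sites of opposite sign, so that $h_i=\eps(2r_i-z)$. Each class of sites carries $n=Lz/2$ half-edges. Of these, $\ell=n(1+\eps\mu)/2$ lead to the other class. An admissible vector $(r_i)$ has probability
\[
\frac{\ell!\,[(n-\ell-1)!!]^2}{(2n-1)!!}\prod_i\binom z{r_i}=e^{n[\ln2-S(\ell/n)]+o(L)}\prod_i2^{-z}\binom z{r_i},
\]
where $S$ is the binary entropy. The exponent is $L[\mu^2/4+O(\eps^2)+o(1)]$. Up to this factor, the $h_i$ are independent standardized binomial variables.

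We take a union bound over $\sigma$ (at most $2^L$ choices), the soft set (at most $e^{LS(1/4)+o(L)}$), the value of $\mu$ (at most $n+1$), and a threshold $\theta$ in each class (at most $(z+1)^2$ pairs). The threshold is such that $h_i\le\theta$ on the soft sites of the class and $h_i\ge\theta$ on the others.

The mean of $w_i$ is $37/4$. Put $y_i=\mu+(w_i-37/4)/12$, which equals $\mu+21/16$ on soft sites and $\mu-7/16$ elsewhere. If $\sum_iw_ih_i>9.9L$, then
\[
\frac1L\sum_iy_ih_i>0.825-\frac{37}{48}\mu+\mu^2 .
\]
We apply the exponential Markov inequality to this sum, keeping the threshold constraints. Let $\Phi$ be the normal distribution function. By the central limit theorem, as $z\to\infty$,
\[
\mathbb E\big[e^{yh}1_{h\le\theta}\big]\to e^{y^2/2}\Phi(\theta-y),\qquad\mathbb E\big[e^{yh}1_{h\ge\theta}\big]\to e^{y^2/2}\Phi(y-\theta),
\]
uniformly in $\theta$ and in bounded $y$. The mean of $y_i^2/2$ is $\mu^2/2+147/512$. The logarithm of the total probability, divided by $L$, is therefore at most
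\begin{equation}\label{rate}
\ln2+S(1/4)-0.825+\max_\mu\Big(\frac{37}{48}\mu-\frac{\mu^2}4\Big)+\frac{147}{512}+\max_u\varphi(u),
\end{equation}
up to $o(1)$ and an error that vanishes as $z\to\infty$. Here
\[
\varphi(u)=\tfrac14\ln\Phi(u)+\tfrac34\ln\Phi(-u-\tfrac74).
\]

The first maximum is $(37/48)^2$, and the terms other than $\max\varphi$ add up to less than $1.312$. The function $\varphi$ is concave. The tabulated values $\Phi(-1.85)=0.032157$, $\Phi(0.1)=0.539828$ and $\Phi(-1.75)=0.040059$ give
\[
\varphi(-1.85)<-1.3216,\qquad0<\varphi'(-1.85)<0.01,\qquad\varphi'(-1.75)<0 .
\]
The maximum thus lies in $[-1.85,-1.75]$, and the tangent at $-1.85$ shows that it is below $-1.32$. Hence (\ref{rate}) is negative. $\square$
\medskip

Let $\sigma$ minimize the repulsion among balanced configurations, and call its energy $E_{\rm cl}$. For a small $a>0$ consider the pure product state with
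\[
\av{Z_i}=\sigma_i(1-aw_i),\qquad\av{X_i}=x_i=\sqrt{2aw_i-a^2w_i^2},\qquad\av{Y_i}=0 .
\]
The vector $(\sigma_iw_i)$ has zero mean, because both classes contain equally many soft sites. By {\it i)} and Lemma 5, the repulsion energy of this state is at most
\[
E_{\rm cl}+a\sum_iw_ih_i+a^2\sum_iw_i^2\le E_{\rm cl}+L\big[9.9\,a+168.25\,a^2+o(1)\big].
\]
The mean of $\sqrt{w_i}$ is $11/4$, so its kinetic energy is
\[
-\frac K2\,x\cdot Px\le-KL\Big[\frac{121}{16}\,a\Big(1-\frac{25a}2\Big)-\eps-o(1)\Big].
\]

The particle number of the product state has mean $L/2$ and variance at most $L/4$. These fluctuations are harmless. Let $E_0(N)$ be the lowest energy of (\ref{H}) with $N\le L/2$ particles, attained at $\psi$. Then $\sum_i\|b_i^\dagger\psi\|^2=L-N$ and
\[
\sum_i\langle\psi|b_iHb_i^\dagger|\psi\rangle=(L-N)E_0(N)+\sum_i\langle\psi|b_i[H,b_i^\dagger]|\psi\rangle ,
\]
whence $E_0(N+1)\le E_0(N)+4z\|H_{ij}\|$. Since also $E_0(N)=E_0(L-N)$, the half-filled ground-state energy $E_0$ is at most the energy of the product state plus $o(L)$.

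On the other hand, by Eq.~(\ref{mix}), any half-filled state has energy
\[
E\ge E_{\rm cl}-\kappa L/2\ge E_{\rm cl}-KL(\rho_c/\rho+2\eps).
\]
We compare the two bounds at $a=3\cdot10^{-4}$. For $v\le3/2$, that is $1/K\le3/4$,
\[
\frac{121}{16}\,a\Big(1-\frac{25a}2\Big)-\frac{9.9\,a+168.25\,a^2}K>2\cdot10^{-5}.
\]
With probability $1-o(1)$, every half-filled state therefore obeys
\begin{equation}\label{BEC}
\frac{\rho_c}\rho\ge2\cdot10^{-5}-3\eps-\frac{E-E_0}{KL}-o(1).
\end{equation}
The Gibbs state has free energy at most $E_0$ and entropy at most $L\ln2$. Thus $(E-E_0)/(KL)\le\ln2/(\beta K)=2T\ln2/(zt)$, which is less than $0.7\cdot10^{-5}$ in the stated range of temperatures. This proves part (b) of the Theorem.

Equation~(\ref{BEC}) applies to {\it all} states of low energy. The coexistence therefore cannot come from a mixture of a superfluid with an uncondensed glass.

\paragraph*{Conclusions.}

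We have proved that uniform repulsion on a frustrated graph of finite connectivity produces an equilibrium phase with both a condensate and Edwards-Anderson order. This establishes, for all large $z$ and down to zero temperature, the superglass for which Ref.~\cite{CTZ} gave numerical and cavity evidence at $z=3$.

The proof does not reach $z=3$, and the compactness argument gives no numerical value for the smallest admissible connectivity. Glass order is meant in the sense of $\qea$ and $\chi_{\rm SG}$; we do not count the pure states or compute the superfluid stiffness. The two ends of the window are sufficient conditions, and we can compare them only with nonrigorous estimates. The replica theory of Ref.~\cite{YM} suggests that the condensate survives up to $v\approx2$ at large $z$. The threshold $5/4$ appears to be nearly sharp. When our inequalities are saturated at $K=8/5$, the effective transverse field $\sqrt{K\kappa}$ exerted by the condensate is $1.49$, close to the numerical critical field, about $1.5$, of the quantum SK model~\cite{Young}.

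\end{document}
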